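# A short proof of stronger bounds for testing connectedness of images

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berman, Murzabulatov, Raskhodnikova and Ristache proved that connectedness of black-and-white images can be ε-tested with one-sided error using $O(\varepsilon^{-3/2}\sqrt{\log(1/\varepsilon)})$ adaptive queries or $O(\varepsilon^{-2})$ nonadaptive queries. We prove both statements with one algorithm and one combinatorial lemma. The same proof lowers the adaptive bound to $O(\varepsilon^{-1}\log^2(1/\varepsilon))$ and removes the assumption on the image size. A separate short argument shows that nonadaptive one-sided testers need $\Omega(\varepsilon^{-2}/\log(1/\varepsilon))$ queries. Both upper bounds are therefore optimal up to logarithmic factors.

## 1. Introduction

An *image* $M$ colours each pixel of $\{0,\dots,n-1\}^2$ black or white. Two pixels are *adjacent* if their $\ell_1$-distance is 1. The *components* of $M$ are the connected components of its black pixels, and $M$ is *connected* if it has at most one component. Let $D(M)$ be the least number of pixels that must be recoloured to make $M$ connected. The image is *ε-far* if $D(M)\ge\varepsilon n^2$.

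A *one-sided ε-tester* queries pixels, always accepts connected images, and rejects ε-far images with probability at least $2/3$. It is *nonadaptive* if it chooses all its queries before seeing any answer. Queries, arithmetic operations and random draws take unit time, and $\log$ has base 2.

### Previous results

Raskhodnikova [7] gave an adaptive tester with $O(\varepsilon^{-2}\log^2(1/\varepsilon))$ queries. Berman, Raskhodnikova and Yaroslavtsev [3] improved this to $O(\varepsilon^{-2}\log(1/\varepsilon))$. The best bounds I know of are due to Berman, Murzabulatov, Raskhodnikova and Ristache [2].

Their main theorem [2, Theorem 1.1] gives, for $n\ge 8\varepsilon^{-3/2}$, one-sided testers with query and time complexity

- $O(\varepsilon^{-3/2}\sqrt{\log(1/\varepsilon)})$ adaptively, and
- $O(\varepsilon^{-2})$ nonadaptively.

They also prove that nonadaptive one-sided testers need $\Omega(\varepsilon^{-1}\log(1/\varepsilon))$ queries [2, Theorem 1.2], and note that all testers need $\Omega(1/\varepsilon)$. I know of no other proof of either theorem. The recent tight bounds of Palit, Pallavoor, Raskhodnikova and Varma [6] concern graphs under edge modifications, which is a different problem.

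### What is new

**Theorem 1.** *For all $n\ge1$ and $\varepsilon\in(0,1)$, connectedness of $n\times n$ images has one-sided ε-testers with worst-case query and time complexity*

- *$O(\varepsilon^{-1}\log^2(2/\varepsilon))$ adaptively, and*
- *$O(\varepsilon^{-2})$ nonadaptively.*

This implies the main theorem of [2]. The proof occupies Sections 2 and 3 and uses no outside results.

The proof in [2] introduces border-connectedness, local costs and effective local costs, and relates them to $D(M)$ by an induction over levels. Its adaptive tester then needs a separate subroutine, a second partition of each square into diamonds, and a second repair argument. We use none of this machinery. We run breadth-first search on square cells instead of pixels, and a single repair lemma shows that the search succeeds. The nonadaptive tester is the same algorithm, reading in advance everything the search could ask for.

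Section 4, which is independent of the rest, strengthens the other theorem of [2].

**Theorem 2.** *For all sufficiently small $\varepsilon$ and all $n\ge1/\varepsilon$, every nonadaptive one-sided ε-tester makes $\Omega(\varepsilon^{-2}/\log(1/\varepsilon))$ queries.*

### Borrowed ideas

Several ingredients come from [2]: sampling dyadic squares at all scales, reading only the boundaries of regions, repairing by both erasing and joining, and the distribution of the search budget. Randomly stopped breadth-first search goes back to Chazelle, Rubinfeld and Trevisan [4]; see also [1]. Bounding a connection cost by component counts at many scales comes from sublinear estimation of minimum spanning trees [4, 5].

## 2. The repair lemma

A *scale* is a number $m\in\{1,2,4,\dots\}$, and all sums over $m$ range over scales. Cut the image into $m\times m$ squares aligned with the origin, clipping them at the edge of the image. Call these the *$m$-cells*.

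A *link* between two distinct $m$-cells is a pair of adjacent black pixels, one in each. Let $G_m$ be the graph on all $m$-cells in which linked cells are neighbours. An *$m$-cluster* is a connected component of $G_m$. We also regard it as the set of pixels in its cells. Three facts are immediate.

- **(F1)** Adjacent black pixels lie in the same $m$-cluster, for every $m$.
- **(F2)** Every $m$-cluster is contained in a $2m$-cluster.
- **(F3)** The neighbours of a cell in $G_m$ are determined by the at most $8m$ pixels just inside and just outside its boundary.

Call an $m$-cluster *faint* if it is a single cell with fewer than $m$ black pixels. Given a black pixel $p$, call a cluster a *witness* if it is not faint and does not contain $p$. Every witness contains a black pixel, so by (F1) it proves that $M$ is disconnected.

**Lemma 3.** *Fix a black pixel $p$, and let $w_m$ be the number of witnesses of scale $m$. Then*
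$$D(M)\le 6\sum_m m\,w_m .$$

*Proof.* We repair $M$ in two phases. Links, clusters and witnesses always refer to the original image.

**Erasing.** Whiten every black pixel that lies in a faint cluster, of any scale, not containing $p$. Call the remaining black pixels *survivors*.

For an erased pixel, consider the least scale at which it lies in such a cluster. This scale is not 1, since faint 1-clusters are white, so write it as $2m$. By (F2), the pixel's $m$-cluster avoids $p$ and has fewer than $2m$ black pixels. By minimality it is not faint, so it is a witness. Hence at most $\sum_m 2m\,w_m$ pixels are erased.

Erasing has the following property:

$(*)$ *If an $m$-cluster $C$ contains a survivor, then both pixels of every link between its cells survive.*

Indeed, suppose a faint cluster $F$ avoiding $p$ contains one pixel of such a link. By (F1) it contains both. Since $F$ is a single cell that meets two $m$-cells, its scale exceeds $m$. Then $F\supseteq C$ by (F2), so $C$ has no survivor.

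**Joining.** Perform one round for each scale $m<n$, in increasing order. In round $m$, as long as two survivors in the same $2m$-cell lie in different components of the current image, blacken a shortest grid path between them. Each path recolours fewer than $4m$ pixels and reduces the number of components. Every component always contains a survivor. In the last round the whole image is one $2m$-cell, so the final image is connected.

At the start of round $m$, any two survivors in the same $m$-cell are connected. This is trivial for $m=1$ and is otherwise ensured by the previous round. By $(*)$, any two survivors in the same $m$-cluster are then connected as well. An $m$-cluster with a survivor either is a witness or contains $p$, so there are at most $w_m+1$ components. Round $m$ therefore draws at most $w_m$ paths, and joining recolours at most $\sum_m 4m\,w_m$ pixels. ∎

## 3. The tester: proof of Theorem 1

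Let $K$ be the least power of two with $K\ge256/\varepsilon$, and put $T_m=\lfloor K/\sqrt m\rfloor$.

> 1. Query $K$ uniformly random pixels. If all are white, accept. Otherwise let $p$ be the first black one.
> 2. For each scale $m\le K$, perform $K/m$ independent trials:
>    - Choose a uniformly random $m$-cell and query $m$ uniformly random pixels in it.
>    - Choose a budget $b\in\{1,\dots,T_m\}$ with $\Pr[b\ge t]=1/t$ for $t=1,\dots,T_m$.
>    - Run breadth-first search in $G_m$ from the chosen cell, using (F3) to expand at most $b$ cells.
>    - Reject if the search has expanded a whole cluster, this cluster avoids $p$, and the trial has seen a black pixel in it.
> 3. If no trial rejects, accept.

All random choices are independent. For the budget one can take $b=\min(T_m,\lfloor1/U\rfloor)$ with $U$ uniform in $(0,1]$.

### Correctness

By (F1), the tester never rejects a connected image.

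Let $M$ be ε-far. It has at least $\varepsilon n^2$ black pixels, so Step 1 fails to find one with probability at most $e^{-256}$. Condition on the pixel $p$ that it finds. Witnesses exist only at scales $m<n$, and at these scales the number of cells is $\lceil n/m\rceil^2\le4n^2/m^2$.

Call a witness of scale $m$ *small* if $m\le K$ and it has at most $T_m$ cells. Let $s_m$ be the number of small witnesses of scale $m$. Clusters of one scale are disjoint, so the other witnesses contribute little to Lemma 3:
$$
\sum_m m(w_m-s_m)\le\sum_{m\le K}m\cdot\frac{4n^2/m^2}{K/\sqrt m}+\sum_{m>K}m\cdot\frac{4n^2}{m^2}
\le\frac{4n^2}{K}\bigl((2+\sqrt2)+1\bigr)<\frac{18n^2}{K}.
$$
The lemma now gives
$$
\sum_{m\le K} m\,s_m\ge\frac{\varepsilon n^2}{6}-\frac{18n^2}{K}\ge\frac{24n^2}{K}. \tag{1}
$$

Consider a trial at scale $m$ and a small witness of that scale with $t$ cells. The trial starts in this witness with probability at least $tm^2/(4n^2)$, and has $b\ge t$ with probability $1/t$. If both happen, the search expands the whole witness. It remains to see a black pixel there.

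- If $t\ge2$, the search sees one in a link.
- If $t=1$, the cell has at least $m$ black pixels among at most $m^2$. The $m$ samples find one with probability at least $1-(1-1/m)^m>1/2$.

So the trial rejects because of this witness with probability at least $m^2/(8n^2)$. These events are disjoint for different witnesses. By (1), the probability that no trial rejects is at most
$$
\prod_{m\le K}\Bigl(1-\frac{s_mm^2}{8n^2}\Bigr)^{K/m}\le\exp\Bigl(-\frac{K}{8n^2}\sum_{m\le K}m\,s_m\Bigr)\le e^{-3}.
$$
The total error is at most $e^{-256}+e^{-3}<1/10$.

### Complexity

Step 1 costs $O(K)$. The budget of a trial at scale $m$ satisfies
$$
\mathbb E[b]=\sum_{t=1}^{T_m}\frac1t=O(\log K),\qquad
\mathbb E[b^2]=\sum_{t=1}^{T_m}\frac{2t-1}{t}\le\frac{2K}{\sqrt m}.
$$

**Adaptive version.** A trial makes $O(mb)$ queries. With the discovered cells kept in a balanced search tree, it takes time $O((m+\log K)\,b)$. The expected total cost is
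$$
\sum_{m\le K}\frac Km\,(m+\log K)\cdot O(\log K)=O(K\log^2K).
$$

**Nonadaptive version.** None of the random choices depends on an answer, so make them all first. A search with budget $b$ expands only cells in the $(2b-1)\times(2b-1)$ block of cells centred at its starting cell. Query the pixels in (F3) for every cell of each such block, together with all sampled pixels. Then run the tester on the stored answers. A trial costs $O(mb^2)$ queries and time, so the expected total cost is
$$
\sum_{m\le K}\frac Km\cdot m\cdot O\Bigl(\frac K{\sqrt m}\Bigr)=O(K^2).
$$

**Worst case.** In each version, our bound on the total cost depends only on the budgets, of which there are fewer than $2K$. Draw them first, and accept at once if the bound exceeds ten times the estimate above for its expectation. By Markov's inequality, the error on ε-far images stays below $1/10+1/10<1/3$. Connected images are still always accepted.

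Since $K<512/\varepsilon$, Theorem 1 follows. ∎

## 4. The lower bound: proof of Theorem 2

We cut a black image into thin bands using translates of one random white curve. A one-sided tester must query every pixel of some translate, and a small fixed query set is unlikely to do so.

Put
$$k=\lceil\log(1/\varepsilon)\rceil,\qquad d=\Bigl\lfloor\frac1{300k\varepsilon}\Bigr\rfloor,\qquad L=2kd.$$
For small $\varepsilon$ we have $d\ge1$. Also $L\le1/(150\varepsilon)\le n/150$.

**The random image.** Let $U_1,\dots,U_k$ be independent and uniform in $\{0,\dots,d-1\}$. Define $f$ on $\{0,\dots,L-1\}$ by
$$
f\bigl(2d(i-1)+r\bigr)=U_1+\dots+U_{i-1}+\min(r,U_i)\qquad(1\le i\le k,\ 0\le r<2d).
$$
Then $0\le f<L$, and every increment of $f$ is 0 or 1. For each $i$, call the $d$ positions with $r\ge d$ the *$i$-th plateau*. On it, $f$ equals $U_1+\dots+U_i$.

Start from the all-black image. From the left, lay out $P=\lfloor n/(L+1)\rfloor$ *panels* of $L$ columns, each followed by one separating column. Whiten the separating columns except in row 0. In each panel, with $x$ measured from its left edge, whiten the *curves*
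$$\{(x,f(x)+3j):0\le x<L\},\qquad j=1,\dots,J,\quad\text{where }J=\lfloor n/6\rfloor .$$
These curves lie strictly between row 0 and row $n-1$. Call the resulting image $M$.

**The image is always ε-far.** The curves divide the black pixels of a panel into $J+1$ bands. Each band is connected, because it meets every column of the panel in an interval and consecutive intervals share a row. Different bands are not adjacent, because $y-f(x)$ changes by at most 1 between adjacent pixels $(x,y)$.

Every band except the one containing row 0 is also cut off from the rest of the image by the separating columns. Thus $M$ has at least $PJ+1$ components. Recolouring one pixel lowers the number of components by at most 3, so
$$
D(M)\ge\frac{PJ}3\ge\frac13\cdot\frac n{4L}\cdot\frac n{12}\ge\varepsilon n^2 .
$$

**Rejection requires a whole curve.** Suppose the query set $Q$ misses a pixel of every curve. Blacken one such pixel on each curve. This joins consecutive bands, and row 0 joins the panels and any leftover columns. We obtain a connected image that agrees with $M$ on $Q$, so a one-sided tester must accept.

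**A small set rarely contains a curve.** Fix $Q$ with $|Q|\le kd^2/2$, and consider a panel containing $q$ points of $Q$. In its $i$-th plateau, choose a column with the fewest points of $Q$, and let $Y_i$ be the set of their rows. These sets do not depend on $U_1,\dots,U_k$, and $\sum_i|Y_i|\le q/d$.

If $Q$ contains a curve of this panel, then some tuple $(y_1,\dots,y_k)\in Y_1\times\dots\times Y_k$ satisfies $y_i-y_{i-1}=U_i$ for $i=2,\dots,k$. A fixed tuple does so with probability at most $d^{1-k}$. By the union bound and the AM–GM inequality, $Q$ contains a curve of this panel with probability at most
$$
d^{1-k}\prod_{i=1}^k|Y_i|\le d\Bigl(\frac q{kd^2}\Bigr)^k .
$$
The sum of $q^k$ over all panels is at most $|Q|^k$. Hence $Q$ contains some curve with probability at most $d\,2^{-k}\le d\varepsilon\le1/300$.

The query set of a nonadaptive tester is independent of $M$. So a nonadaptive one-sided tester with at most $kd^2/2$ queries rejects $M$ with probability at most $1/300$, although $M$ is always ε-far. Since $kd^2=\Theta(\varepsilon^{-2}/\log(1/\varepsilon))$, Theorem 2 follows. ∎
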